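\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Rad}{\mathbf{R}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Edge fixity above one quarter]{Vertex-transitive graphs of small valency with an automorphism fixing more than a quarter of the edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite connected $4$-valent vertex- and edge-transitive graphs, and all finite connected $3$-valent vertex-transitive graphs, in which some non-identity automorphism fixes more than $1/4$ of the edges. Barbieri, Grazian and Spiga did this for the threshold $1/3$. They conjectured that, in valency $4$, lowering the threshold to $1/4$ adds only a few small graphs to the Praeger-Xu graphs. We show that it adds four small graphs and one further infinite family. In particular, the conjecture is false as stated.
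\end{abstract}

\maketitle

\section{Introduction}
Poto\v{c}nik and Spiga~\cite{PS} classified the finite connected $4$-valent vertex- and edge-transitive graphs, and $3$-valent vertex-transitive graphs, having a non-identity automorphism that fixes more than $1/3$ of the vertices. Barbieri, Grazian and Spiga~\cite{BGS} solved the corresponding problem for edges: only $K_5$, Praeger-Xu graphs and Split Praeger-Xu graphs occur. They also conjectured that, in valency $4$, the constant $1/3$ can be replaced by $1/4$ at the cost of some more small exceptions. Here we give the complete classification at the threshold $1/4$, in both valencies.

\begin{teo}\label{main1}
Let $\Gamma$ be a finite connected $4$-valent vertex- and edge-transitive graph. Some non-identity automorphism of $\Gamma$ fixes more than $1/4$ of the edges if and only if $\Gamma$ is isomorphic to one of the following:
\begin{enumerate}
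\item $K_5$, $K_3\square K_3$, $K_{5,5}-5K_2$, the odd graph $O_4$, or the bipartite double of $O_4$;
\item a Praeger-Xu graph $C(r,s)$ with $4s<3r-4$;
\item a graph $D(r,t,k)$ with $t>4k+4$.
\end{enumerate}
\end{teo}

\begin{teo}\label{main2}
Let $\Gamma$ be a finite connected $3$-valent vertex-transitive graph. Some non-identity automorphism of $\Gamma$ fixes more than $1/4$ of the edges if and only if $\Gamma$ is isomorphic to one of the following:
\begin{enumerate}
\item a prism, a M\"obius ladder, or the truncation of $K_{3,3}$;
\item a Split Praeger-Xu graph $SC(r,s)$ with $4s<3r-2$;
\item a graph $SD(r,t,k)$ with $t>4k+2$.
\end{enumerate}
\end{teo}

All these graphs are defined in Section~\ref{players}. The graph $D(r,t,0)$ is the graph $C^{\pm1}(3;r,t)$ of Gardiner and Praeger~\cite{GP}. For $t\ge5$ it is not a Praeger-Xu graph, and it has an automorphism fixing a proportion $(t-1)/(3t)>1/4$ of the edges. Hence the conjecture in~\cite{BGS} fails, and it fails for every constant smaller than $1/3$ in place of $1/4$. The smallest graph in Theorem~\ref{main1}(3) has $1215$ vertices. Theorem~\ref{main1} shows that this family is the only obstruction to the conjecture. In neither theorem can $1/4$ be lowered without adding infinitely many graphs of a different kind, see Remark~\ref{sharp}.

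The proofs use the following result on finite groups, in which $\Rad(G)$ is the largest soluble normal subgroup of $G$.

\begin{teo}\label{radical}
Let $G$ be a finite group acting on a finite set so that every point stabilizer is a $2$-group. Then every element fixing more than $1/4$ of the points lies in $\Rad(G)$.
\end{teo}

This is a companion to a theorem of Poto\v{c}nik and Spiga~\cite{PS2}, which gives the bound $1/3$ when $G$ has no non-identity normal $2$-subgroup. Our proof, like theirs, uses the classification of the finite simple groups. After Theorem~\ref{radical}, our route differs from that of~\cite{BGS,PS}: we count conjugates directly, and we need neither induction on normal quotients nor a census of small graphs. For related work, see~\cite{LPS} on the asymptotic fixity of $2$-arc-transitive graphs and~\cite{BSS} on the base size of $3$-valent graphs.

\subsection{Structure of the paper}
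Section~\ref{players} describes the graphs in our lists and verifies the ``if'' parts of Theorems~\ref{main1} and~\ref{main2}. Section~\ref{prelim} contains the proof of Theorem~\ref{radical} and the main counting argument, which concerns digraphs. The ``only if'' parts are proved in Sections~\ref{sec4} and~\ref{sec5}.

\section{The players}\label{players}

\subsection{Basic group-theoretic notions}
All groups, graphs and digraphs are finite. For a permutation $g$ of $\Omega$, the set of fixed points is $\Fix(\Omega,g)$, and $\fpr(\Omega,g)=|\Fix(\Omega,g)|/|\Omega|$. If $G$ is transitive on $\Omega$, then double counting gives
\begin{equation}\label{fpr}
\fpr(\Omega,g)=\frac{|g^G\cap G_\omega|}{|g^G|}\qquad(g\in G,\ \omega\in\Omega).
\end{equation}
We write $G'$ for the derived subgroup of $G$ and $|G|_2$ for the order of a Sylow $2$-subgroup. Simple groups and their conjugacy classes are named as in~\cite{ATLAS}, except that we write $\mathrm{PSp}$ and $\mathrm{Sp}$ for symplectic groups.

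\subsection{Basic graph-theoretic notions}
We use $V\Gamma$, $E\Gamma$ and $A\Gamma$ for the sets of vertices, edges and arcs. An edge is fixed by $g$ if its ends are either both fixed or interchanged; in the latter case it is \textbf{reversed}. For $G\le\Aut(\Gamma)$, the \textbf{local group} is the group induced by $G_v$ on the neighbourhood $\Gamma(v)$, and $G_v^{[1]}$ is the kernel of this action.

A \textbf{$2$-digraph} is a digraph in which every vertex has two in-neighbours and two out-neighbours. Walks in digraphs are directed. The \textbf{line digraph} $L\Delta$ has vertex set $A\Delta$, with an arc from $(u,v)$ to $(v,w)$. Thus the vertices and the arcs of $L^k\Delta$ are the walks of $\Delta$ of length $k$ and $k+1$, respectively.

\subsection{Praeger-Xu graphs}\label{secPX}
These graphs come from~\cite{Praeger,PX}. For $r\ge3$, the digraph $\vec C(r,1)$ has vertex set $\mathbb Z_r\times\mathbb Z_2$ and all arcs $(i,y)\to(i+1,z)$. For $1\le s\le r-1$, put $\vec C(r,s)=L^{s-1}\vec C(r,1)$. Its underlying graph $C(r,s)$ is connected, $4$-valent, vertex- and edge-transitive. Let $\tau_i$ be the automorphism interchanging $(i,0)$ and $(i,1)$. It fixes exactly the walks avoiding these two vertices, so
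\begin{equation}\label{ratioC}
\fpr(V\vec C(r,s),\tau_i)=\frac{r-s}{r},\qquad \fpr(A\vec C(r,s),\tau_i)=\frac{r-s-1}{r}.
\end{equation}
The second ratio exceeds $1/4$ if and only if $4s<3r-4$.

\subsection{Gardiner-Praeger graphs and their line digraphs}\label{secGP}
Let $t\ge2$, let $r$ be a positive multiple of $t$, and let $e_0,\dots,e_{t-1}$ be the standard basis of $\mathbb Z_3^t$, with indices read modulo $t$. The digraph $\vec D(r,t,0)$ has vertex set $\mathbb Z_3^t\times\mathbb Z_r$ and arcs
\[(y,i)\to(y\pm e_i,\,i+1).\]
For $0\le k\le t-1$, put $\vec D(r,t,k)=L^k\vec D(r,t,0)$. For $r\ge 3$, the underlying graph $D(r,t,k)$ is connected and $4$-valent, with $2^k3^tr$ vertices.

The group $S_3^t$ acts coordinatewise on $\vec D(r,t,0)$. A further automorphism shifts the coordinates cyclically and adds $1$ to $i$. Together these generate a group that is transitive on the walks of each length at most $t$, so $D(r,t,k)$ is vertex- and edge-transitive. Let $\nu$ be the automorphism changing the sign of $y_0$. It fixes a walk of length $k$ starting at $(y,i)$ exactly when $y_0=0$ and none of $i,\dots,i+k-1$ is divisible by $t$. Hence
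\begin{equation}\label{ratioD}
\fpr(V\vec D(r,t,k),\nu)=\frac{t-k}{3t},\qquad \fpr(A\vec D(r,t,k),\nu)=\frac{t-k-1}{3t}.
\end{equation}
The second ratio exceeds $1/4$ if and only if $t>4k+4$.

For $t\ge5$ the graph $D(r,t,0)$ has no $4$-cycles, because the edges between two consecutive levels $i$, $i+1$ form hexagons, and a walk of length $2$ is determined by its ends. Every Praeger-Xu graph has $4$-cycles, so $D(r,t,0)$ is not one of them.

\subsection{Split graphs}
The \textbf{split} $S\Delta$ of a $2$-digraph $\Delta$ (see~\cite{PSV}) has vertices $v_-,v_+$ for $v\in V\Delta$. Its edges are $\{v_-,v_+\}$ for $v\in V\Delta$, and $\{v_+,w_-\}$ for $(v,w)\in A\Delta$. For $g\in\Aut(\Delta)$ we have
\begin{equation}\label{split}
\fpr(ES\Delta,g)=\tfrac13\fpr(V\Delta,g)+\tfrac23\fpr(A\Delta,g).
\end{equation}
We write $SC(r,s)$ and $SD(r,t,k)$ for the splits of $\vec C(r,s)$ and $\vec D(r,t,k)$. These digraphs are vertex-transitive and isomorphic to their reverses (for $\vec D(r,t,0)$, use $i\mapsto-i$ and $e_j\mapsto e_{-1-j}$), so their splits are vertex-transitive. For $\tau_i$ and $\nu$, formula~\eqref{split} gives
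\begin{equation}\label{ratioS}
\frac{3r-3s-2}{3r}\qquad\text{and}\qquad\frac{3t-3k-2}{9t}.
\end{equation}
These exceed $1/4$ if and only if $4s<3r-2$ and $t>4k+2$, respectively.

\subsection{The remaining graphs}
The odd graph $O_4$ has as vertices the $3$-subsets of a $7$-set, two being adjacent when disjoint. Its bipartite double is the inclusion graph on the $3$-subsets and the $4$-subsets. The Cartesian product $K_3\square K_3$ is the line graph of $K_{3,3}$. In the five graphs of Theorem~\ref{main1}(1), a transposition of the underlying set (of one factor, for $K_3\square K_3$) fixes a proportion
\[4/10,\quad 6/18,\quad 6/20,\quad 20/70,\quad 40/140\]
of the edges, respectively.

A \textbf{prism} is the Cartesian product of a cycle and $K_2$. A \textbf{M\"obius ladder} is an even cycle together with its antipodal chords; examples are $K_4$ and $K_{3,3}$. In both families there is an automorphism reversing all the rungs, which form $1/3$ of the edges. The \textbf{truncation} of $K_{3,3}$ is obtained by replacing each vertex with a triangle. A transposition in $\Aut(K_{3,3})$ fixes $9$ of its $27$ edges. This completes the ``if'' parts of Theorems~\ref{main1} and~\ref{main2}.

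\begin{rem}\label{sharp}
In the definition of $\vec D(2t,t,0)$, with $t\ge4$, replace $\mathbb Z_3$ by $\mathbb Z_8$, and let $\Delta$ be the component containing $(0,0)$. Its underlying graph is one of the CPM graphs of~\cite{PW}. The coordinate $y_0$ is even on $t$ consecutive levels out of $2t$, so $\nu$ fixes $1/4$ of the vertices and $(t-1)/(4t)$ of the arcs. Thus, for both the underlying graph and the split of $\Delta$, the proportion of edges fixed by $\nu$ tends to $1/4$. These graphs have no cycles of length at most $6$, whereas every graph described earlier in this section has one.
\end{rem}

\section{Preliminary results}\label{prelim}

\subsection{Proof of Theorem~\ref{radical}}
Let $P$ be a Sylow $2$-subgroup of $G$. For $g\in G$, let $\pi(G,g)=|g^G\cap P|/|g^G|$. This is the fixed-point-ratio of $g$ on the cosets of $P$, and also the proportion of Sylow $2$-subgroups containing $g$; it is studied in connection with solubility in~\cite{Gheri}. By~\eqref{fpr}, applied to each orbit, $\fpr(\Omega,g)\le\pi(G,g)$ whenever all point stabilizers are $2$-groups. Letting a subgroup $M$ containing $g$ act on the cosets of $P$, we get $\pi(G,g)\le\pi(M,g)$. Also $\pi(G,g)\le\pi(G/N,Ng)$ for $N\unlhd G$. If $g$ is an involution normalizing a subgroup $O$ of odd order, then
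\begin{equation}\label{odd}
\pi(G,g)\le\pi(O\langle g\rangle,g)=1/|O:\Cent_O(g)|.
\end{equation}

Suppose that $\pi(G,g)>1/4$ and $g\notin\Rad(G)$, with $|G|$ minimal. Then $\Rad(G)=1$. Replacing $g$ by a power, we may assume that $g$ is an involution. Some simple factor $T$ of the socle is not centralized by $g$. If $T^g\ne T$, take $y\in T$ of prime order at least $5$; then $g$ inverts $y^{-1}y^g$, contrary to~\eqref{odd}. So $g$ normalizes $T$, and by minimality $G=T\langle g\rangle$ is almost simple. Put $X=g^G$ and choose $P$ containing $g$. We have four facts.
\begin{enumerate}[(a)]
\item $X\cap M\subseteq\Rad(M)$ for every proper subgroup $M$ of $G$.
\item $|O:\Cent_O(g)|\le3$ for every $g$-invariant subgroup $O$ of odd order.
\item $|X|<4|X\cap P|\le4|T|_2$.
\item $\Rad(\Cent_T(g))$ contains an involution different from $g$.
\end{enumerate}
Here (a) is minimality, (b) is~\eqref{odd}, and (c) holds because $X\subseteq Tg$. For (d), note that $|X|\ge5$, so $|X\cap P|\ge2$. Then $g$ commutes with some $g_1\in X\setminus\{g\}$. This is clear if $g$ is central in $P$; otherwise, conjugate $g$ by an element of $\mathbf N_P(\Cent_P(g))\setminus\Cent_P(g)$. By (a), the involution $gg_1$ lies in $T\cap\Rad(\Cent_G(g))$.

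We now go through the simple groups. Class sizes, centralizers and subgroups of individual groups are taken from~\cite{ATLAS}. Groups isomorphic to alternating groups are treated as such. We regard $L_2(7)$ and $U_3(3)$ as having odd characteristic, and $L_2(8)$ and $U_4(2)$ as having characteristic $2$.

\smallskip\noindent\textsc{Alternating groups.}
For $A_5$ and $A_6$, the value of $\pi(G,g)$ is $1/5$ or $1/9$. In degree at least $7$, the element $g$ preserves and acts non-trivially on some $6$-subset. So it normalizes, without centralizing, a subgroup $A_6$, contrary to (a).

\smallskip\noindent\textsc{Sporadic groups.}
Ten classes satisfy $|X|<4|T|_2$. For six of them, $\Cent_T(g)$ is $S_8$ in $HS$, $2.U_6(2)$ or $O_8^+(2){:}S_3$ in $Fi_{22}$, $2.Fi_{22}$ in $Fi_{23}$, $Fi_{23}$ in $Fi_{24}'$, or $2.{}^2E_6(2){:}2$ in $B$. Each of these contradicts (d). The other four are $2B$ in $M_{22}.2$, $2A$ in $J_2$, and $2A$, $2B$ in $Co_2$, of sizes $330$, $315$, $56925$ and $1024650$. These three groups have subgroups $M$ of odd index of shape $2^4{:}S_6$, $2^{1+4}{:}A_5$ and $2^{1+8}{:}\mathrm{Sp}_6(2)$. By (a), $|X\cap P|$ is at most $16$, $32$ and $512$, respectively, contrary to (c).

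\smallskip\noindent\textsc{Lie type in odd characteristic $p$.}
Let $T=L_2(q)$. A field automorphism has centralizer $\mathrm{PGL}_2(\sqrt q)$, contrary to (d). So $g\in\mathrm{PGL}_2(q)$, and (c) gives $q(q-1)/2<4(q+1)$. Thus $q=7$, where $\pi(G,g)$ is $5/21$ or $1/7$.

Let $T$ be $G_2(3^f)$ or ${}^2G_2(3^f)$. Then $T$ has one class of involutions and a proper subgroup $L_2(8)$, so $g\notin T$ by (a). Then $\Cent_T(g)$ is almost simple~\cite[Proposition~4.9.1]{GLS}, contrary to (d).

In all other cases $p$ divides $|\Cent_T(g)|$, by~\cite[Theorem~4.5.1 and Proposition~4.9.1]{GLS}. By the Borel-Tits theorem~\cite[Theorem~3.1.3]{GLS}, $g$ normalizes a proper parabolic subgroup $Q$ of $T$. Choose $Q$ maximal with this property, let $U$ be its unipotent radical, and put $W=U/\Phi(U)$. We have $\Cent_G(U)\le U$ by~\cite[Theorem~2.6.5]{GLS}, so $Q/U$ is faithful on $W$, and (b) gives $p=3=|U:\Cent_U(g)|$. Thus $g$ inverts exactly three elements of $U$, and these form the subgroup $[U,g]$. Being normal in $U$, this subgroup is central in $U$. By coprime action its image $[W,g]$ is non-trivial, so it has order $3$.

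The subgroup $Q$ is obtained by deleting from the diagram either one node, or two nodes interchanged by $g$. By~\cite{ABS}, $W$ is a direct sum of irreducible $Q/U$-modules, one for each deleted node. If there are two, then $g$ interchanges them, so both have order $3$, and $T=L_3(3)$. Suppose that $W$ is irreducible. Then $U=\mathbf Z(U)\Phi(U)$, so $U$ is abelian. By (a), $g$ centralizes the product $E$ of the quasisimple components of $Q/U$. So the perfect group $E$ normalizes, and hence centralizes, $[W,g]$. By irreducibility $E$ centralizes $W$, and so $E=1$. Thus $Q$ is a soluble maximal parabolic subgroup with abelian unipotent radical. As $L_2(q)$ and $\mathrm{PSp}_4(3)\cong U_4(2)$ are excluded, $T$ is $L_3(3)$ or $L_4(3)$. For $L_3(3)$ we have $|X|\ge117$ and $|T|_2=16$, contrary to (c). For $L_4(3)$, fact (c) forces $\Cent_T(g)\cong\mathrm{PSp}_4(3){:}2$, contrary to (d).

\smallskip\noindent\textsc{Lie type in characteristic $2$.}
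Leave aside ${}^2F_4(2)'$ for the moment. The group $P$ normalizes a Borel subgroup of $T$ and acts on the diagram of the $BN$-pair. Call a proper $P$-invariant set $J$ of nodes \emph{good} if no connected component of $J$ corresponds to a soluble factor of the Levi subgroup. For such $J$, let $Q$ be generated by the $2$-elements of the corresponding parabolic subgroup, and put $L=Q/\mathbf O_2(Q)$. Then $\Rad(L)=\mathbf Z(L)$ has odd order.

Let $y\in X\cap P$. By (a), $y\in\Rad(QP)$, so $l\mapsto[l,y]$ is a homomorphism from $L$ to $\mathbf Z(L)$. It is trivial, since $L$ is generated by $2$-elements. Hence $y$ lies in $\Cent_P(L)$, which is normal in $QP$. It follows that $Q$ normalizes the set $X\cap P$. If the good sets cover the diagram, then $\langle X\cap P\rangle$ is a normal $2$-subgroup of $G$, which is absurd.

Over a field with more than two elements, every proper orbit of $P$ on the nodes is good. Over $\mathbb F_2$, every proper invariant set without isolated nodes is good. This leaves the following cases:
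\begin{itemize}
\item $T$ has rank one;
\item $T$ is $L_3(q)$, $\mathrm{Sp}_4(q)$, $L_5(2)$ or $F_4(2)$, and $g$ acts non-trivially on the diagram;
\item $T$ is $U_4(2)$, $U_5(2)$, ${}^3D_4(2)$ or ${}^2F_4(2)'$.
\end{itemize}
Suppose that $g\notin T$. By~\cite[Propositions~4.9.1 and~4.9.2]{GLS}, $\Cent_T(g)$ is almost simple, contrary to (d), except for one class for each of $L_3(4)$ and $U_4(2)$. (There are no outer involutions for ${}^2F_4(2)'$.) These two classes have sizes $280$ and $540$, while $|T|_2=64$, contrary to (c).

So $g\in T$. In rank one, there are at least five Sylow $2$-subgroups and they intersect trivially, so $\pi(G,g)\le1/5$. The groups $U_4(2)$ and $U_5(2)$ have $45$ and $165$ transvections. At most five lie in $P$, since their centres are pairwise orthogonal. The other class of $U_4(2)$ has size $270>4\cdot64$. The other class of $U_5(2)$ has size $2970$, and (a), applied to the parabolic subgroup $2^{4+4}{:}(3\times A_5)$, gives $|X\cap P|\le256$. All these contradict (c). In ${}^3D_4(2)$ and ${}^2F_4(2)'$, fact (c) leaves only the $2$-central involutions. In the first group these are long root elements and lie in a subgroup $L_3(2)$, contrary to (a). In the second they invert an element of order $5$, inside a Levi subgroup ${}^2B_2(2)=5{:}4$ of ${}^2F_4(2)$, contrary to (b). This proves Theorem~\ref{radical}.\qed

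\subsection{Arc-transitive $2$-digraphs}\label{digraphs}
Throughout this subsection, $\Delta$ is a connected $2$-digraph and $G\le\Aut(\Delta)$ is arc-transitive. We begin with the standard generators of $G_v$, for which see~\cite{MN}.

Let $h\ge1$ be maximal such that $G$ is transitive on the walks of length $h$. The stabilizer of such a walk fixes both of its extensions, and so is trivial by connectivity. Hence $|G_v|=2^h$. Choose $a\in G$ with $(v,v^a)\in A\Delta$, and put $v_i=v^{a^i}$. For $i\in\mathbb Z$, let $x_i$ be the unique involution fixing the walk $(v_{i-h},\dots,v_{i-1})$. Then $x_i^a=x_{i+1}$. Put
\[H_m=\langle x_1,\dots,x_m\rangle,\qquad K=\langle x_i\mid i\in\mathbb Z\rangle.\]
For $m\le h$, the group $H_m$ is the stabilizer of $(v_{m-h},\dots,v_0)$ and has order $2^m$. In particular $G_v=H_h$. By connectivity $G=\langle G_v,a\rangle$, so $K\unlhd G$ and $G=K\langle a\rangle$.

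A \textbf{word from $i$ to $j$} is a product of some of the $x_m$, with strictly increasing indices, the first being $i$ and the last $j$. Every non-identity element of $G_v$ is a word.

When $K$ is non-abelian, let $d$ be the least positive integer with $[x_0,x_d]\ne1$. Let $w$ be a word from $i$ to $j$ with $j-i<d$. Then
\begin{equation}\label{words}
\begin{gathered}
w\text{ commutes with }x_m\text{ for }j-d<m<i+d,\\
w\text{ commutes with none of }x_{j-d},\ x_{i+d},\ w^{a^{d-j+i}}.
\end{gathered}
\end{equation}
Indeed, in each of the last three cases exactly one pair of letters fails to commute. In particular, $H_d$ is elementary abelian of order $2^d$.

The next lemma refines the observation of Poto\v{c}nik and Po\v{z}ar~\cite{PP} that $G_v$ is abelian when $G$ is soluble.

\begin{lem}\label{soluble}
If $K$ is non-abelian and $G_v\cap\Rad(G)\ne1$, then $H_d\cap K'=1$ and $h\le d$.
\end{lem}
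\begin{proof}
Some word from $i$ to $j$, with $1\le i\le j\le h$, lies in $\Rad(G)$. So the soluble group $\langle x_i,\dots,x_{j-1}\rangle\Rad(G)$ contains $x_j$. It is therefore normalized by $a$, and contains $K$. Thus $K$ is soluble.

Suppose that $H_d\cap K'\ne1$. Let $K^{(n)}$ be the last term of the derived series meeting $H_d$ non-trivially, so that $n\ge1$. The quotient $K/K^{(n+1)}$ is non-abelian, so~\eqref{words} holds in it with some $\bar d\ge d$ in place of $d$. Hence a non-identity element of $H_d\cap K^{(n)}$ fails to commute, modulo $K^{(n+1)}$, with one of its conjugates. This is impossible, as $K^{(n)}/K^{(n+1)}$ is abelian.

Finally, if $h>d$, then $H_d$ has index $2$ in $H_{d+1}$, and so $1\ne[x_1,x_{d+1}]\in H_d\cap K'$.
\end{proof}

We come to the central count.

\begin{lem}\label{count}
Suppose that $K$ is non-abelian and that $\fpr(V\Delta,g)>1/4$ for some $g\in G\setminus\{1\}$. Put $T_i=\langle x_i,x_{i+d}\rangle$. Then $h\le d$, $T_{i+d}=T_i\cong S_3$ for all $i$, and $K=T_1\times\dots\times T_d$. Moreover, $g$ is conjugate to $x_1$.
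\end{lem}
\begin{proof}
Put $X=g^G$, $A=H_d$, $B=A^{a^d}=\langle x_{d+1},\dots,x_{2d}\rangle$ and $c=|X\cap A|=|X\cap B|$. By Theorem~\ref{radical} and Lemma~\ref{soluble}, $G_v\le A$ and $A\cap K'=1$. So $X$ consists of involutions of $K$, and $|X|<4c$ by~\eqref{fpr}. By~\eqref{words}, no non-identity element of $A$ centralizes the abelian group $B$. Hence $A\cap B=1$.

Call a non-empty intersection of $X$ with a coset of $K'$ a \emph{fibre}. The group $G$ permutes the fibres transitively, so they have a common size $\mu$, and $K$ normalizes each of them. The elements of $X\cap A$ lie in distinct fibres, and so do those of $X\cap B$. Thus $\mu c\le|X|<4c$, that is, $\mu\le3$. The elements of $X\cap A$ are not central in $K$, so $\mu\ge2$, and there are fewer than $2c$ fibres. Consequently some fibre $F$ contains both an element $w\in A$ and an element $w'\in B$.

Let $i$ be the first index of $w$ and $k+d$ the last index of $w'$, where $1\le i,k\le d$. The element $w^{x_{i+d}}$ of $F$ differs from $w$ by~\eqref{words}, and from $w'$ because $x_{i+d}\in B$ and $w\notin B$. In the same way $(w')^{x_k}\in F\setminus\{w,w'\}$. Hence $\mu=3$ and
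\[y:=w^{x_{i+d}}=(w')^{x_k}.\]
The first expression shows that $y$ commutes with $x_m$ for $i<m\le d$. The second shows that $y$ does not commute with $x_k$. So $k\le i$. On the other hand, $ww'$ is a word from $i$ to $k+d$ and lies in $K'\setminus\{1\}$. If $k<i$, it lies in a conjugate of $A$, which is impossible. So $k=i$, and therefore $[w,w']=[x_i,x_{i+d}]\ne1$. As $w$ and $w'$ normalize $F$, we get $w^{w'}=y=(w')^w$, and $\langle F\rangle\cong S_3$. Thus every fibre generates a normal subgroup of $K$ isomorphic to $S_3$.

Now let $z\in X$ be a word from $l$ to $m$ with $m-l<d$. We claim that $l=m$. Let $T$ be generated by the fibre of $z$. Then $K=T\times\Cent_K(T)$; let $\theta\colon K\to T$ be the projection. The element $x_lz$ commutes with $z$ and with $x_{l+d}$. By~\eqref{words}, $z$ and $\theta(x_{l+d})$ do not commute, so they generate $T$. Hence $\theta(x_lz)=1$, that is, $\theta(x_l)=z$. Symmetrically $\theta(x_m)=z$. So $x_m$ does not commute with $x_{l+d}$, and $m=l$.

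It follows that $w=x_i$ and $w'=x_{i+d}$. Conjugating by powers of $a$, we see that, for every $j$, the elements $x_j$ and $x_{j+d}$ lie in one fibre, and this fibre generates $T_j$. Hence $T_j=T_{j+d}\unlhd K$ and $K=T_1\cdots T_d$. For $1\le j<l\le d$, the element $x_l$ centralizes $T_j$, and then so does its normal closure $T_l$ in $K$. As the factors have trivial centre, the product is direct.
\end{proof}

\begin{prop}\label{digraph}
Suppose that $|G_v|\ge4$ and that $\fpr(V\Delta,g)>1/4$ for some $g\in G\setminus\{1\}$. Then one of the following holds:
\begin{enumerate}
\item $\Delta\cong\vec C(r,s)$, and the ratios of $g$ on vertices and arcs are at most those in~\eqref{ratioC};
\item $\Delta\cong\vec D(r,t,k)$, and the ratios of $g$ on vertices and arcs are those in~\eqref{ratioD}.
\end{enumerate}
\end{prop}
\begin{proof}
Put $r=|G:K|$, and note that $g\in K$. Let $\Delta_m$ be the digraph on the right cosets of $H_m$ with arcs $(H_my,H_may)$ for $y\in G$. Thus $\Delta\cong\Delta_h$. Suppose that $m\ge 2$, that $H_m$ is elementary abelian of order $2^m$, and that $x_{m+1}\notin H_m$. Then $\Delta_m$ and $\Delta_{m-1}$ are $2$-digraphs, and the arc $(H_ma^{-1},H_m)$ has stabilizer $H_{m-1}$. So $H_{m-1}y\mapsto(H_ma^{-1}y,H_my)$ is a $G$-equivariant isomorphism from $\Delta_{m-1}$ to $L\Delta_m$. (This use of line digraphs goes back to Maru\v{s}i\v{c} and Nedela~\cite{MN2}.)

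Assume that $K$ is abelian, of order $2^n$. If $x_{m+1}\in H_m$, then $a$ normalizes $H_m$ and $H_m=K$. So $x_1,\dots,x_n$ is a basis of $K$. As $G_v$ is core-free, $n>h\ge2$. As $a^r\in K$, we have $x_{i+r}=x_i$, and so $r\ge n\ge3$. The group $K$ has $r$ orbits of size $2$ on $V\Delta_{n-1}$, and the arcs lead from each orbit to the next in cyclic order. Hence $\Delta_{n-1}\cong\vec C(r,1)$ and $\Delta\cong\vec C(r,n-h)$. The element $g$ acts as a non-empty product of distinct $\tau_i$, and a walk fixed by $g$ is fixed by each factor. This is (1).

Assume that $K$ is non-abelian, and apply Lemma~\ref{count}. Then $\Delta\cong L^{d-h}\Delta_d$. Since $a$ permutes $T_1,\dots,T_d$ cyclically, $d$ divides $r$. Say that the vertex $H_dy$ of $\Delta_d$ has level $i\in\mathbb Z_r$ if $y\in Ka^i$. Its stabilizer contains exactly one involution of each $T_j$; call these its coordinates. The group $K$ is transitive on each level and $H_d$ is self-normalizing in $K$. So every choice of level and coordinates occurs for exactly one vertex. The vertex $H_da^i$ has coordinates $x_{i+1},\dots,x_{i+d}$, and its two out-neighbours are obtained by replacing $x_{i+1}$ with the other two involutions of $T_{i+1}$. Applying $K$, we see that the arcs leaving level $i$ change precisely the coordinate in $T_{i+1}$. Thus $\Delta_d\cong\vec D(r,d,0)$, with $g$ acting as a transposition in one coordinate. This is (2), with $t=d$ and $k=d-h$.
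\end{proof}

\subsection{Graph-theoretical considerations}\label{cubicprelim}
Let $\Lambda$ be a connected $3$-valent graph, and let $G\le\Aut(\Lambda)$ be vertex-transitive with local group of order $2$. Vertex and edge stabilizers are then $2$-groups. As in~\cite{PSV}, let $v'$ be the neighbour of $v$ fixed by $G_v$. The edges $\{v,v'\}$ form a perfect matching $\cM$, and the other edges form a $2$-factor $\cF$. The group $G$ is transitive on the arcs of $\cM$ and on the arcs of $\cF$. Fix $\{v,w\}\in\cF$, and choose $\sigma,\tau\in G$ reversing $\{v,v'\}$ and $\{v,w\}$, respectively. By connectivity, $G=\langle G_v,\sigma,\tau\rangle$.

Define a $2$-digraph $\Delta$ on $V\Lambda$ by letting $y\to z$ when $\{y',z\}\in\cF$. The group $G$ is arc-transitive on $\Delta$. The neighbours of $y'$ in $\Lambda$ are $y$ and the two out-neighbours of $y$. So two vertices lie in the same component of $\Delta$ if and only if they are joined in $\Lambda$ by a walk of even length. This gives two cases.
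\begin{itemize}
\item If $\Lambda$ is bipartite, then each part spans a component $\Delta^+$ of $\Delta$, and $\Lambda\cong S\Delta^+$ via $y_-=y$, $y_+=y'$. The stabilizer $G^+$ of the parts is faithful and arc-transitive on $\Delta^+$.
\item If $\Lambda$ is not bipartite, then $\Delta$ is connected, and we use the notation of Section~\ref{digraphs}.
\end{itemize}

\begin{lem}\label{nonbip}
Suppose that $\Lambda$ is not bipartite, and that an involution $g\in G_v$ satisfies $\fpr(\cF,g)>1/4$ or $\fpr(E\Lambda,g)>1/4$. Then $|G:K|\le2$, $|K:K'|\le4$ and $G_v\cap K'=1$. If $|G_v|\ge4$, then $\Lambda$ is the truncation of $K_{3,3}$, and $\cF$ consists of its triangles.
\end{lem}
\begin{proof}
The cyclic group $G/K$ is generated by the images of $\sigma$ and $\tau$, whose squares lie in $G_v\le K$. So $|G:K|\le2$. Write bars for images in $K/K'$. As $a^2\in K$, we have $\bar x_{i+2}=\bar x_i$, whence $|K:K'|\le4$. By Theorem~\ref{radical}, $g\in\Rad(G)$. So either $K'=1$ or Lemma~\ref{soluble} applies, and in both cases $G_v\cap K'=1$.

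Let $|G_v|\ge4$. Then $G_v=\langle x_1,x_2\rangle$ is a complement to $K'$ in $K$. As $G_v$ is not normal in $G$, the group $K$ is non-abelian, and $d=2$ by Lemma~\ref{soluble}. The element $a$ interchanges $\bar x_1$ and $\bar x_2$. So $|G:K|=2$, and every element of $G\setminus K$ interchanges them. The group $G_v\cap G_w$ is the stabilizer of the arc $(v',w)$ of $\Delta$, so it is generated by a conjugate $z$ of $x_1$. Since $\tau$ centralizes $z$, we get $\tau\in K$, and therefore $\sigma\notin K$.

Put $X=g^G\subseteq K$. As $\sigma\notin K$, no element of $X$ reverses an edge of $\cM$, so $\fpr(\cM,g)=\fpr(V\Lambda,g)$. The stabilizer of $\{v,w\}$ is $E=\{1,z,\tau,\tau z\}$. If $x_1\in X$, then $\bar X=\{\bar x_1,\bar x_2\}$ cannot contain both $\bar\tau$ and $\bar\tau\bar z$, so $|X\cap E|\le2=|X\cap G_v|$. Otherwise $\bar X=\{\bar x_1\bar x_2\}$, and $|X\cap E|\le1=|X\cap G_v|$. Thus $\fpr(\cF,g)\le\fpr(V\Lambda,g)$, and so $\fpr(V\Lambda,g)>1/4$.

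By Lemma~\ref{count}, $K\cong S_3\times S_3$, so $|V\Lambda|=72/4=18$. The cycle of $\cF$ through $v$ is an orbit of $\langle G_v,\tau\rangle\le\Cent_K(z)$. As $|\Cent_K(z)|=12$, this cycle is a triangle. The triangles lie inside the two $K$-orbits, and the edges of $\cM$ join the two orbits. Contracting the triangles gives a connected bipartite arc-transitive $3$-valent multigraph on six vertices, which must be $K_{3,3}$.
\end{proof}

Our last tool sharpens the counting of~\cite[Sections~4.1 and~5.3]{BGS}. Let $g$ be an automorphism of a $k$-valent graph $\Gamma$. Let $V_i$ be the set of fixed vertices with exactly $i$ fixed neighbours, $\cN$ the set of moved vertices with a fixed neighbour, $\cU$ the set of ends of reversed edges, and $\cZ$ the set of all other vertices.

\begin{lem}\label{partition}
Suppose that $\Gamma$ has girth at least $5$. Then these sets partition $V\Gamma$, every vertex of $\cN$ has a unique fixed neighbour, and
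\[|\cN|=\sum_i(k-i)|V_i|,\qquad 2|\Fix(E\Gamma,g)|=|\cU|+\sum_i i|V_i|.\]
Suppose also that $g^2=1$. Then every edge inside $\cU$ is reversed. If the girth is at least $6$, no edge joins $\cU$ to $\cN$. If it is at least $7$, there is no edge inside $\cN$.
\end{lem}
\begin{proof}
A vertex $y\in\cN\cap\cU$ forms a triangle with $y^g$ and a fixed neighbour. A moved vertex $y$ with two fixed neighbours forms a $4$-cycle with them and $y^g$. The first assertions follow. Now let $g^2=1$ and let $\{y,z\}$ be a non-reversed edge with both ends in $\cU\cup\cN$. Join $y$ to $y^g$, and $z$ to $z^g$, either directly or through the fixed neighbour. Together with $\{y,z\}$ and $\{y^g,z^g\}$, this gives a cycle of length $4$, $5$ or $6$, according as none, one or both of $y,z$ lie in $\cN$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec4}
Let $\Gamma$ be as in Theorem~\ref{main1}, let $G=\Aut(\Gamma)$, and let $g\in G\setminus\{1\}$ satisfy $\fpr(E\Gamma,g)>1/4$. Replacing $g$ by a power, we assume that it has prime order.

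\subsection{Proof of Theorem~\ref{main1} when $\Gamma$ is $2$-arc-transitive}
We quote two facts from~\cite[Section~4.1]{BGS}. The second rests on Poto\v{c}nik's list of amalgams~\cite{Pot}.
\begin{enumerate}[(I)]
\item If $\Gamma$ has girth at most $4$, then it is $K_5$, $K_{4,4}\cong C(4,1)$, $K_{5,5}-5K_2$, the $4$-cube, or the bipartite complement of the Heawood graph. In the last two graphs, a non-identity automorphism fixes at most $8$ of $32$ and $4$ of $28$ edges, respectively.
\item If $G_v^{[1]}\cap G_w^{[1]}$ has even order for two distinct vertices at distance at most $2$, then $G_v=G_v^{[1]}\times S_4$ with $G_v^{[1]}\cong S_3$, and $G_v^{[1]}\cap G_u^{[1]}=1$ for $u\in\Gamma(v)$.
\end{enumerate}
By (I) we may assume that the girth is at least $5$. Since $2|\Fix(E\Gamma,g)|>|V\Gamma|$ and $V_3=\emptyset$, Lemma~\ref{partition} gives
\begin{equation}\label{ineq4}
3|V_4|>5|V_0|+3|V_1|+|V_2|+|\cZ|.
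\end{equation}

Suppose that $g$ has odd order. It fixes a vertex, so by connectivity its order is $3$, and $V_0=V_2=\emptyset$. Let $s$ be maximal such that $G$ is $s$-arc-transitive. The stabilizer of an $s$-arc is intransitive on its three extensions. So if $g$ fixed an $s$-arc, it would fix all of its extensions, and connectivity would give $g=1$. Hence the fixed vertices induce a forest. Then $|V_1|\ge2|V_4|$, contrary to~\eqref{ineq4}.

Thus $g$ is an involution and $V_1=\emptyset$. If the vertices of $V_4$ are pairwise at distance at least $3$, then $|V_2|\ge4|V_4|$, contrary to~\eqref{ineq4}. So the conclusion of (II) holds. Take $v\in V_4$ and $u\in\Gamma(v)$. The groups $G_v^{[1]}$ and $G_u^{[1]}$ normalize each other and meet trivially, so they commute. Hence each is a point stabilizer in the factor $S_4$ belonging to the other vertex. We can therefore choose involutions $b_1,\dots,b_6$ with
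\begin{align*}
G_v^{[1]}&=\langle b_1,b_2\rangle,& G_v&=\langle b_1,b_2\rangle\times\langle b_4,b_5,b_6\rangle,\\
G_u^{[1]}&=\langle b_5,b_6\rangle,& G_u&=\langle b_1,b_2,b_3\rangle\times\langle b_5,b_6\rangle,
\end{align*}
which satisfy all the Coxeter relations of $S_7$, except possibly $(b_3b_4)^3=1$. They all lie in $X=g^G$. We show that the missing relation holds too.

Partition $X$ into sets $X_0,X_2,X_4,X_{\cN},X_{\cU},X_{\cZ}$, placing $y\in X$ according to the part containing $v$ in the partition of $V\Gamma$ defined by $y$. These sets are $G_v$-invariant. By double counting, their sizes are proportional to those of $V_0,V_2,V_4,\cN,\cU,\cZ$. As $|X_4|=3$, inequality~\eqref{ineq4} reads
\[9>5|X_0|+|X_2|+|X_{\cZ}|.\]
The set $X_2$ contains the six transpositions of $\langle b_4,b_5,b_6\rangle$. The other involutions of $G_v$ inducing a transposition on $\Gamma(v)$ form a single class of size $18$. So $|X_2|=6$, $X_0=\emptyset$ and $|X_{\cZ}|\le2$. By Lemma~\ref{partition}, $|X_{\cN}|=12$. Thus exactly three elements of $X_{\cN}$ fix $u$, namely the conjugates of $b_3$ under $\langle b_1,b_2\rangle$. Of these, only $b_3$ commutes with $b_1$.

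Consider $y=b_3b_4b_3\in X$, which commutes with $b_1$ and $b_6$.
\begin{itemize}
\item If $y\in X_{\cU}$, then $v^y\in\Gamma(v)$ and $b_1=b_1^y\in G_v^{[1]}\cap G_{v^y}^{[1]}=1$, which is absurd.
\item If $y\in X_{\cZ}$, then $y$ commutes with the element $b_5b_6$ of order $3$, because $|X_{\cZ}|\le2$. Then so does $b_4=y^{b_3}$, which is false.
\item If $y\in X_2\cup X_4$, then $y\in\{b_1,b_4,b_6\}$. As $b_3$ centralizes $b_1$ and $b_6$, we get $y=b_4$. So $b_3$ and $b_4$ commute, and $(v,u,v^{b_3},u^{b_4})$ is a $4$-cycle, a contradiction.
\end{itemize}
Hence $y\in X_{\cN}$. The unique neighbour of $v$ fixed by $y$ is fixed by $b_6$, so it is $u$ or $u^{b_4}$. Since $y$ commutes with $b_1$, it equals $b_3$ or $b_4b_3b_4$. The first is impossible, so $(b_3b_4)^3=1$.

The edge-transitive group $\langle G_u,G_v\rangle$ is therefore a quotient of $S_7$, and so is $S_7$. The subgroups $G_v$ and $G_u$ are the stabilizers of $\{1,2,3\}$ and $\{1,2,3,4\}$. If this group has two orbits on $V\Gamma$, then $\Gamma$ is the inclusion graph on $3$-subsets and $4$-subsets. Otherwise $V\Gamma$ is the set of $3$-subsets, on which $S_7$ has subdegrees $1,4,12,18$, and $\Gamma\cong O_4$.

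\subsection{Proof of Theorem~\ref{main1} when $\Gamma$ is not $2$-arc-transitive}
Now the local group is a $2$-group. Hence vertex and edge stabilizers are $2$-groups, and $g$ is an involution. The reversed edges form a matching, so they account for at most $1/4$ of the edges. Therefore $g$ fixes an arc.

Suppose first that $g$ lies in a subgroup of $G$ that preserves, and is arc-transitive on, an orientation $\Delta$ of $\Gamma$ as a $2$-digraph. As $g$ fixes an arc, the vertex stabilizers in this subgroup have order at least $4$. Moreover,
\[\fpr(V\Delta,g)\ge\fpr(A\Delta,g)=\fpr(E\Gamma,g)>1/4.\]
By Proposition~\ref{digraph}, either $\Gamma\cong C(r,s)$ with $4s<3r-4$, or $\Gamma\cong D(r,t,k)$ with $t>4k+4$. This covers the case where $G$ is not arc-transitive.

Let $G$ be arc-transitive. It is not arc-regular, so the local group is dihedral of order $8$. Thus $G_v$ preserves a unique partition of the edges at $v$ into two pairs. Let $\Lambda$ be the graph whose vertices are the $(v,\beta)$, with $\beta$ one of the pairs at $v$, where distinct vertices $(v,\beta)$ and $(w,\gamma)$ are adjacent if $v=w$ or $\{v,w\}\in\beta\cap\gamma$. Then $\Lambda$ and $G$ are as in Section~\ref{cubicprelim}. Contracting $\cM$ gives back $\Gamma$ and identifies $\cF$ with $E\Gamma$. The element $g$ fixes a vertex of $\Lambda$, whose stabilizer has order at least $4$.

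If $\Lambda$ is bipartite, then $g\in G^+$ and $\Delta^+$ is an orientation of $\Gamma$, so we are in the case already treated. Otherwise, by Lemma~\ref{nonbip}, $\Lambda$ is the truncation of $K_{3,3}$. Contracting $\cM$, we find that $\Gamma$ is the line graph $K_3\square K_3$ of $K_{3,3}$.\qed

\section{Proof of Theorem~\ref{main2}}\label{sec5}
Let $\Gamma$ be as in Theorem~\ref{main2}, let $G=\Aut(\Gamma)$, and let $g\in G$ have prime order and satisfy $\fpr(E\Gamma,g)>1/4$. Edge stabilizers in a connected $3$-valent graph are $2$-groups, so $g$ is an involution. Put $X=g^G$. We shall use that a conjugacy class of at most three involutions generates either an abelian group or $S_3$.

\subsection{Proof of Theorem~\ref{main2} when the local group is the identity}
Here $G$ is regular on $V\Gamma$, so $\Gamma$ is a Cayley graph of $G$ with a connection set $S$ of size $3$. By~\cite[Section~3]{BGS}, $\fpr(E\Gamma,g)=|X\cap S|/(3|X|)$. Thus $|X\cap S|>3|X|/4$, which forces $X\subseteq S$.

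If $|X|=3$, then $G\cong S_3$ and $\Gamma\cong K_{3,3}$. If $|X|=2$, then $\langle X\rangle$ is a Klein group, the third element of $S$ interchanges its two generators, and $\Gamma$ is the cube. If $|X|=1$, then $g$ is central, and $S\setminus\{g\}$ generates a cyclic or dihedral subgroup of index at most $2$, whose cosets span cycles. For index $2$ we get a prism. For index $1$ the edges labelled $g$ are the antipodal chords, and we get a M\"obius ladder.

\subsection{Proof of Theorem~\ref{main2} when the local group has order $2$}
We use the notation of Section~\ref{cubicprelim}, with $\Lambda=\Gamma$.

\smallskip\noindent\textsc{Suppose that $g$ fixes no vertex.}
Then $|\cU|>3|V\Gamma|/4$, so fewer than $|\cU|$ edges leave $\cU$. Hence some $v\in\cU$ has all its neighbours in $\cU$. For each neighbour $y\ne v^g$ we get a $4$-cycle $(v,y,y^g,v^g)$. So every edge at $v$, and in particular $\{v,v'\}$, lies on a $4$-cycle.

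If $v'$ lies on the cycle of $\cF$ through $v$, then it is antipodal to $v$, because $G_v$ reflects this cycle and fixes $v'$. Then $\Gamma$ is a M\"obius ladder. Otherwise a $4$-cycle through $\{v,v'\}$ contains two edges of $\cM$. So the map $y\mapsto y'$ takes some edge of $\cF$ to an edge of $\cF$. As this map commutes with $G$, it preserves $\cF$, and $\Gamma$ is a prism.

\smallskip\noindent\textsc{Suppose that $g\in G_v$ and $\Gamma$ is bipartite.}
Then $g\in G^+$ and $\Gamma\cong S\Delta^+$. If $|G_v|=2$, then $g$ fixes no arc of $\Delta^+$ and, by~\eqref{fpr}, at most half of its vertices. Then~\eqref{split} gives $\fpr(E\Gamma,g)\le1/6$. So $|G_v|\ge4$. As $\fpr(V\Delta^+,g)\ge\fpr(A\Delta^+,g)$, formula~\eqref{split} gives $\fpr(V\Delta^+,g)>1/4$. By Proposition~\ref{digraph} and~\eqref{ratioS}, either $\Gamma\cong SC(r,s)$ with $4s<3r-2$, or $\Gamma\cong SD(r,t,k)$ with $t>4k+2$.

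\smallskip\noindent\textsc{Suppose that $g\in G_v$ and $\Gamma$ is not bipartite.}
By Lemma~\ref{nonbip} we may assume that $G_v=\langle g\rangle$. Then $K=\langle X\rangle$, and the lemma gives $|G:K|\le2$, $|K:K'|\le4$ and $g\notin K'$. If $|X|\le3$, then $|K|\le6$, so $|V\Gamma|\le6$ and $\Gamma$ is a prism or a M\"obius ladder.

Let $|X|\ge4$. The stabilizers of $\{v,v'\}$ and $\{v,w\}$ are $\{1,g,\sigma,g\sigma\}$ and $\{1,\tau\}$. By~\eqref{fpr},
\[|X\cap\{g,\sigma,g\sigma\}|+2|X\cap\{\tau\}|>3|X|/4\ge3.\]
Hence $\tau\in X$ and, replacing $\sigma$ by $g\sigma$ if necessary, $\sigma\in X$. So $G=K$. Now $g\sigma\in G'$ and $g\notin G'$, so $g\sigma\notin X$. The left-hand side is therefore $4$, and $|X|\le5$. Acting on $X$ by conjugation, $g$ is non-trivial and fixes both $g$ and $\sigma$, so it is a transposition. Thus $G=\langle X\rangle$ induces the full symmetric group on $X$, and $X$ maps onto the class of transpositions. This is impossible, since $\binom{|X|}2>|X|$.

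\subsection{Proof of Theorem~\ref{main2} when the local group is transitive}
The connected $3$-valent arc-transitive graphs of girth at most $4$ are $K_4$, $K_{3,3}$ and the cube, and each is a prism or a M\"obius ladder. Suppose that the girth is at least $5$. As $g$ is an involution, $V_0=V_2=\emptyset$. By Lemma~\ref{partition}, $|\cN|=2|V_1|$, and the inequality $\fpr(E\Gamma,g)>1/4$ becomes
\begin{equation}\label{ineq3}
|\cU|+9|V_3|>5|V_1|+3|\cZ|.
\end{equation}
By Tutte's results~\cite{Tutte}, $G$ is $s$-arc-regular for some $s$, and the girth is at least $2s-2$. Since $g$ fixes no $s$-arc, its fixed vertices induce a forest whose components have diameter less than $s$. A component with $m$ vertices in $V_3$ has $m+2$ vertices in $V_1$. We use Lemma~\ref{partition} to count the edges leaving $\cU$ and $\cN$.
\begin{itemize}
\item If $s\le3$, then $m\le1$, so $3|V_3|\le|V_1|$. Also $2|\cU|\le2|\cN|+3|\cZ|=4|V_1|+3|\cZ|$.
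\item If $s=4$, then $m\le2$, so $2|V_3|\le|V_1|$. The girth is at least $6$, so $2|\cU|\le3|\cZ|$.
\item If $s\ge5$, then $|V_3|\le|V_1|$. The girth is at least $8$, so $2|\cU|+4|V_1|\le3|\cZ|$.
\end{itemize}
In each case the two inequalities contradict~\eqref{ineq3}. This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{ABS} H.~Azad, M.~Barry, G.~Seitz, On the structure of parabolic subgroups, \emph{Comm. Algebra} 18 (1990), 551--562.
\bibitem{BGS} M.~Barbieri, V.~Grazian, P.~Spiga, On the number of fixed edges of automorphisms of vertex-transitive graphs of small valency, \emph{J. Algebraic Combin.} 57 (2023), 329--348. Section numbers refer to arXiv:2202.11434.
\bibitem{BSS} M.~Barbieri, L.~Sabatini, P.~Spiga, The base size of vertex-transitive cubic graphs, arXiv:2605.18293.
\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.
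\bibitem{GP} A.~Gardiner, C.~E.~Praeger, A characterization of certain families of $4$-valent symmetric graphs, \emph{European J. Combin.} 15 (1994), 383--397.
\bibitem{Gheri} P.~Gheri, Subnormalizers and solvability in finite groups, arXiv:2007.03554.
\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.
\bibitem{LPS} F.~Lehner, P.~Poto\v{c}nik, P.~Spiga, On fixity of arc-transitive graphs, arXiv:2005.11983.
\bibitem{MN} D.~Maru\v{s}i\v{c}, R.~Nedela, On the point stabilizers of transitive permutation groups with non-self-paired suborbits of length $2$, \emph{J. Group Theory} 4 (2001), 19--43.
\bibitem{MN2} D.~Maru\v{s}i\v{c}, R.~Nedela, Partial line graph operator and half-arc-transitive group actions, \emph{Math. Slovaca} 51 (2001), 241--257.
\bibitem{Pot} P.~Poto\v{c}nik, A list of $4$-valent $2$-arc-transitive graphs and finite faithful amalgams of index $(4,2)$, \emph{European J. Combin.} 30 (2009), 1323--1336.
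\bibitem{PP} P.~Poto\v{c}nik, R.~Po\v{z}ar, Smallest tetravalent half-arc-transitive graphs with the vertex-stabiliser isomorphic to the dihedral group of order $8$, arXiv:1412.0453.
\bibitem{PS} P.~Poto\v{c}nik, P.~Spiga, On the number of fixed points of automorphisms of vertex-transitive graphs, \emph{Combinatorica} 41 (2021), 703--747.
\bibitem{PS2} P.~Poto\v{c}nik, P.~Spiga, On the minimal degree of a transitive permutation group with stabilizer a $2$-group, \emph{J. Group Theory} 24 (2021), 619--634.
\bibitem{PSV} P.~Poto\v{c}nik, P.~Spiga, G.~Verret, Cubic vertex-transitive graphs on up to $1280$ vertices, \emph{J. Symbolic Comput.} 50 (2013), 465--477.
\bibitem{PW} P.~Poto\v{c}nik, S.~E.~Wilson, Recipes for edge-transitive tetravalent graphs, \emph{Art Discrete Appl. Math.} 3 (2020), \#P1.08.
\bibitem{Praeger} C.~E.~Praeger, Highly arc transitive digraphs, \emph{European J. Combin.} 10 (1989), 281--292.
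\bibitem{PX} C.~E.~Praeger, M.-Y.~Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} 10 (1989), 91--102.
\bibitem{Tutte} W.~T.~Tutte, A family of cubical graphs, \emph{Proc. Cambridge Philos. Soc.} 43 (1947), 459--474; On the symmetry of cubic graphs, \emph{Canad. J. Math.} 11 (1959), 621--624.
\end{thebibliography}

\end{document}
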